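# Extending finite sets to orders on metabelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether finitely many elements of a group can all be made positive by an invariant total order. We settle this problem for finitely generated metabelian groups, where the answer depends on the kind of invariance. For orders invariant on both sides the problem is decidable, even when the group is part of the input. As a consequence, the universal theory of metabelian ordered groups is decidable. For left-invariant orders the problem is decidable in free metabelian groups, but undecidable in one explicit finitely generated metabelian group. All three results rest on a duality between invariant halfspaces and relations whose coefficients are positive polynomials.

## 1. Introduction

Let $G$ be a group and let $W=\{w_1,\ldots,w_n\}\subset G$. This paper is about the system of inequalities

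$$w_1>1,\quad\ldots,\quad w_n>1,\tag{1}$$

in which the unknown is a total order on $G$. A total order is a *left-order* if it is invariant under left multiplication, and a *bi-order* if it is invariant on both sides. The *Left-Order* and *Bi-Order Extension Problems* ask whether (1) has a solution of the respective kind. For $G=\mathbb Z^d$ both are linear programming. In general they correspond to word problems for lattice-ordered groups [4].

There is no left-order solving (1) if some non-empty product of the $w_i$ is trivial. Detecting such a product is the *Identity Problem*. Likewise, there is no bi-order solving (1) if some non-empty product of conjugates of the $w_i$ is trivial. Detecting this is the *Normal Identity Problem*.

The Left-Order Extension Problem is decidable in free groups [3, 4]. Bodart, Ciobanu and Metcalfe [2] decided it in finitely generated nilpotent groups. They also decided the Bi-Order Extension and Normal Identity Problems in free nilpotent groups. Among metabelian groups they treated left-orders on one family of groups of affine maps of $\mathbb Q$, and they proposed general metabelian groups for further study. Dong [8] proved that the Identity Problem is decidable in all finitely generated metabelian groups, and Wang [22] studied the space of bi-orders of free metabelian groups. To our knowledge, both extension problems and the Normal Identity Problem have remained open for metabelian groups, even for free ones.

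We prove the following.

- The Bi-Order Extension Problem and the Normal Identity Problem are decidable, uniformly over all finitely generated metabelian groups (Theorem 9). Hence the universal theory of metabelian bi-ordered groups is decidable (Corollary 10).
- The Left-Order Extension Problem is decidable in free metabelian groups (Theorem 13).
- The Left-Order Extension Problem is undecidable in some finitely generated bi-orderable metabelian group (Theorem 14).

Results like Corollary 10 were known for abelian groups [13], for nilpotent groups of a given class [15], and, recently, for commutative monoids [9]. Undecidable extension problems were known to arise in groups that have no computable order at all [6, 11]. The group of Theorem 14 is different: it has a computable bi-order, and the other three problems above are decidable in it.

Our method comes from Dong's work on linear loops with commuting updates [7]. That work decides whether the orbit of finitely many vectors under commuting matrices lies in a halfspace. It does so by passing to the dual question, whether the vectors satisfy a relation with positive polynomial coefficients, which a theorem of Einsiedler, Mouat and Tuncel [10] makes decidable. We apply this duality to the Fox derivatives of the $w_i$, with conjugation in the role of the commuting matrices.

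The main work is to carry the answer from the module back to the group. For bi-orders we show that a single positive relation captures the whole obstruction. For left-orders we must also divide by positive polynomials. This division is effective in free modules, but in other modules it can simulate a counter machine.

## 2. Preliminaries

### 2.1 Orders and halfspaces

We write $[g,h]=ghg^{-1}h^{-1}$ and $G'=[G,G]$. For $W\subset G$, let $\langle W\rangle$ be the *monoid* generated by $W$, and let $\langle\!\langle W\rangle\!\rangle$ be the monoid generated by all conjugates of elements of $W$.

A *halfspace* of $G$ is a submonoid $P$ with $P\cup P^{-1}=G$. Its *boundary* is the subgroup $K=P\cap P^{-1}$. We say that $P$ *supports* $W$ if $W\subset P$ and $W\not\subset K$. Halfspaces with trivial boundary correspond to left-orders, via $g\le h\iff g^{-1}h\in P$. A halfspace restricts to a halfspace of every subgroup.

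In a submonoid of a group, a product is invertible only if all its factors are. Hence, if $P_1$ is a halfspace of the boundary $K$ of $P$, then $(P\setminus K)\cup P_1$ is a halfspace of $G$ with the same boundary as $P_1$. We call it the *refinement* of $P$ by $P_1$.

Suppose that $G$ acts on a totally ordered abelian group by order-preserving automorphisms. If a map $c$ from $G$ to that group satisfies

$$c(gh)=c(g)+g\cdot c(h),\tag{2}$$

then $\{g\mid c(g)\ge0\}$ is a halfspace with boundary $\{g\mid c(g)=0\}$.

**Lemma 1.** *A finite subset $W$ of a left-orderable group $G$ extends to a left-order if and only if every non-empty subset of $W$ is supported by a halfspace of $G$.*

*Proof.* A left-order solving (1) supports all these subsets. Conversely, start with $P=G$. While the boundary of $P$ meets $W$ in a non-empty set $U$, refine $P$ by the restriction of a halfspace supporting $U$. The new halfspace contains $W$, and its boundary contains fewer elements of $W$. When none is left, refine by any left-order. ∎

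### 2.2 Modules and positive polynomials

Let $Q$ be a free abelian group of finite rank, written multiplicatively, so that $\mathbb Z[Q]$ is a Laurent polynomial ring. Let $\mathbb Z[Q]^+$ be the set of polynomials with non-negative coefficients, and put $\mathbb Z[Q]^{++}=\mathbb Z[Q]^+\setminus\{0\}$. An *ordered module* is a $\mathbb Z[Q]$-module with a total order that is invariant under addition and under multiplication by $Q$. The *saturation* of a submodule $M\subset E$ is the submodule

$$\operatorname{sat}_Q(M)=\{v\in E\mid fv\in M\text{ for some }f\in\mathbb Z[Q]^{++}\}.$$

For submodules of $\mathbb Z[Q]^n$, one can test membership and compute syzygies and primary decompositions [21].

**Theorem 2** ([10]; [7, Section 6]). *Given generators of a submodule $M\subset\mathbb Z[Q]^n$, it is decidable whether $M$ meets $(\mathbb Z[Q]^{++})^n$.*

The cited result concerns the span of the generators over $\mathbb R[Q]$. The two versions are equivalent. Indeed, fix the supports of a positive element and of the multipliers that express it in the generators. What remains is a homogeneous rational system of linear equations and strict inequalities, which has an integer solution if it has a real one.

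### 2.3 Metabelian groups

A group $G$ is *metabelian* if $G'$ is abelian. Let $F$ be the free group on $x_1,\ldots,x_m$, and let $\Phi=F/F''$ be the free metabelian group. A finitely generated metabelian group is given as the quotient of $\Phi$ by the normal closure of a finite set $R$. The word problem is decidable uniformly in such presentations [1].

Let $g\mapsto\bar g$ be a homomorphism from $F$ onto a free abelian group $Q$, with kernel $N$. The *Fox derivative* $\delta\colon F\to\mathbb Z[Q]^m$ and the linear map $\partial\colon\mathbb Z[Q]^m\to\mathbb Z[Q]$ are defined by

$$\delta(x_i)=e_i,\qquad\delta(gh)=\delta(g)+\bar g\,\delta(h),\qquad\partial e_i=\bar x_i-1.$$

On $N$, the map $\delta$ is additive and satisfies $\delta(gwg^{-1})=\bar g\,\delta(w)$.

**Theorem 3** (Magnus embedding [17, 19]). *The map $g\mapsto(\delta(g),\bar g)$ is a homomorphism $F\to\mathbb Z[Q]^m\rtimes Q$. Its kernel is $N'$ and its image is $\{(v,q)\mid\partial v=q-1\}$.*

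In particular $\delta$ is well defined on $\Phi$. For a finite set $W\subset\Phi$, let $Q_W$ be the largest torsion-free abelian quotient of $\Phi$ in which $W$ becomes trivial.

**Theorem 4** (Dong [8]). *Given a finite subset $W$ of a finitely generated metabelian group, it is decidable whether $\langle W\rangle$ is a group.*

## 3. Overview of the decision procedures

This section states the intermediate results and derives the two decision procedures from them. The first lemma is the duality of [7], with a module in place of $\mathbb R^d$.

**Lemma 5.** *Let $E$ be a $\mathbb Z[Q]$-module.*

1. *Suppose that $v_1,\ldots,v_n\in E$ satisfy no relation $\sum f_iv_i=0$ with all $f_i\in\mathbb Z[Q]^{++}$. Then $E$ has an ordered quotient module in which every $v_i$ is non-negative and some $v_i$ is positive.*
2. *For every submodule $M$, the quotient $E/\operatorname{sat}_Q(M)$ can be made into an ordered module.*

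**Lemma 6.** *Given finitely many generators of a submodule $M$ of a free $\mathbb Z[Q]$-module, one can compute finitely many generators of $\operatorname{sat}_Q(M)$.*

The next proposition lifts the duality from modules to the group $\Phi$.

**Proposition 7.** *Let $W=\{w_1,\ldots,w_n\}\subset\Phi$ be non-empty, and take Fox derivatives over $Q=Q_W$. The following are equivalent:*

- *(i) $\sum f_i\,\delta(w_i)=0$ for some $f_1,\ldots,f_n\in\mathbb Z[Q]^{++}$.*
- *(ii) $\langle\!\langle W\rangle\!\rangle$ is a group.*
- *(iii) Every homomorphism from $\Phi$ to a bi-ordered group that maps each $w_i$ to an element $\ge1$ maps each $w_i$ to $1$.*

Condition (i) is decidable: apply Theorem 2 to the syzygy module of the $\delta(w_i)$.

**Proposition 8.** *It is decidable whether a given finitely generated metabelian group is bi-orderable.*

Section 4 proves these four statements. They yield our first main result.

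**Theorem 9.** *Given a finitely generated metabelian group $G$ and a finite set $W\subset G$, one can decide whether $W$ extends to a bi-order of $G$. One can also decide whether some non-empty product of conjugates of elements of $W$ is trivial.*

*Proof.* Let $R\subset\Phi$ be the set of relators, and lift $W$ to $\Phi$. We claim that the following are equivalent.

- (a) Some homomorphism from $G$ to a bi-ordered group makes all of $W$ positive.
- (b) No non-empty product of conjugates of elements of $W$ is trivial in $G$.
- (c) There is no $U\subset W\cup R\cup R^{-1}$ such that $U$ meets $W$ and $\langle\!\langle U\rangle\!\rangle$ is a subgroup of $\Phi$.

Clearly (a) implies (b). If $U$ violates (c) and $w\in U\cap W$, then $w^{-1}\in\langle\!\langle U\rangle\!\rangle$, and the equation $ww^{-1}=1$ violates (b). So (b) implies (c).

Assume (c), and put $U_0=W\cup R\cup R^{-1}$. As long as $U_j$ meets $W$, Proposition 7 gives a homomorphism $\varphi_j$ from $\Phi$ to a bi-ordered group such that $\varphi_j\ge1$ on $U_j$ and

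$$U_{j+1}=\{u\in U_j\mid\varphi_j(u)=1\}$$

is a proper subset of $U_j$. By induction every $U_j$ contains $R\cup R^{-1}$, so every $\varphi_j$ factors through $G$. The process stops. The map $(\varphi_0,\varphi_1,\ldots)$ into the lexicographic product then proves (a).

Condition (c) is decidable by Proposition 7, and hence so are (a) and (b). Finally, $W$ extends to a bi-order if and only if (a) holds and $G$ is bi-orderable. For the "if" direction, compare elements by their images and break ties with a bi-order of $G$. Proposition 8 completes the proof. ∎

For bi-orderable $G$, the equivalence of (a) and (b) is Kokorin's theorem that such groups are fully orderable (see [14]). What is new here is the effective criterion.

A lattice-ordered group is *representable* if it is a subdirect product of bi-ordered groups.

**Corollary 10.** *The universal theory of metabelian bi-ordered groups is decidable. The word problem is uniformly decidable for finite presentations in the variety of representable lattice-ordered groups whose underlying group is metabelian.*

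*Proof.* Since the order is total, an existential sentence is effectively equivalent to a disjunction of finite systems of conditions $r=1$ and $w>1$. Satisfiability of such a system is condition (a) above.

An instance of the word problem is a quasi-identity. It holds in the variety if and only if it holds in the totally ordered members, and in those the lattice operations can be eliminated by case distinction. ∎

We turn to left-orders. The next proposition is an analogue of the supporting hyperplane theorem. It is proved in Section 5.

**Proposition 11.** *Let $A$ be an abelian normal subgroup of a group $G$, with $G/A$ abelian. Let $W\subset G$ be a finite set whose image generates the group $G/A$. If $\langle W\rangle$ is not a group, then some halfspace of $G$ supports $W$.*

To meet the hypothesis on $G/A$, we shrink the group and enlarge $W$. For a finite set $T$ and signs $\varepsilon\in\{\pm1\}^T$, write $T^\varepsilon=\{t^{\varepsilon(t)}\mid t\in T\}$.

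**Proposition 12.** *Given a non-empty finite set $W\subset\Phi$, one can compute a finite set $T\subset\Phi$ such that, for some subgroup $K\supset W\cup T$:*

1. *$K$ is the boundary of a halfspace of $\Phi$;*
2. *the image of $W\cup T$ generates the group $K/(K\cap\Phi')$;*
3. *$\langle W\cup W^{-1}\cup T^\varepsilon\rangle$ is a group for every $\varepsilon$.*

This is proved in Section 6.

**Theorem 13.** *The Left-Order Extension Problem is decidable in finitely generated free metabelian groups.*

*Proof.* The group $\Phi$ is orderable by Theorem 3 and Lemma 5(2). By Lemma 1 it suffices to decide whether a non-empty finite set $W$ is supported by a halfspace. Compute $T$ as in Proposition 12. We claim that $W$ is supported if and only if $\langle W\cup T^\varepsilon\rangle$ fails to be a group for some $\varepsilon$. This condition is decidable by Theorem 4.

If $P$ supports $W$, choose $\varepsilon$ with $T^\varepsilon\subset P$. Some element of $W$ is not invertible in $P$, so it is not invertible in $\langle W\cup T^\varepsilon\rangle$.

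Conversely, suppose that $\langle W\cup T^\varepsilon\rangle$ is not a group. By (2) of Proposition 12 and by Proposition 11, some halfspace $P$ of $K$ supports $W\cup T^\varepsilon$. If $W$ lay in the boundary of $P$, then by (3) so would $T^\varepsilon$, which is impossible. Hence $P$ supports $W$. Now refine the halfspace in (1) of Proposition 12 by $P$. ∎

Theorem 13 does not extend to all metabelian groups. Section 7 proves the following.

**Theorem 14.** *There is a finitely generated bi-orderable metabelian group whose Left-Order Extension Problem is undecidable.*

## 4. From bi-orders to positive polynomials

Here we prove Lemmas 5 and 6 and Propositions 7 and 8. The first proof is a classical maximality argument from the theory of ordered groups (compare [14]).

*Proof of Lemma 5.* Call a $Q$-invariant submonoid of $E$ a *cone*. Let $C$ be a cone disjoint from $\mathbb Z[Q]^{++}v$, for some $v\in E$. By Zorn's lemma, choose a cone $P\supset C$ that is maximal with this property.

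We claim that $P\cup-P=E$. If $x\notin P$ and $-x\notin P$, maximality gives

$$p+fx=gv,\qquad p'-f'x=g'v,$$

with $p,p'\in P$ and $f,f',g,g'\in\mathbb Z[Q]^{++}$. Then $(f'g+fg')v=f'p+fp'\in P$, a contradiction. Thus $E/(P\cap-P)$ is an ordered module in which $C\ge0$ and $v<0$.

For (1), take $C=\sum\mathbb Z[Q]^+v_i$ and $v=-\sum v_i$. An equation $fv=\sum h_iv_i$, with $f\in\mathbb Z[Q]^{++}$ and $h_i\in\mathbb Z[Q]^+$, would give the excluded relation $\sum(f+h_i)v_i=0$. So the construction applies.

For (2), take $C=\operatorname{sat}_Q(M)$. Every $v\notin C$ survives in some ordered quotient of $E/C$. Hence $E/C$ embeds in a product of ordered modules, which we order lexicographically along a well-ordering of the factors. ∎

*Proof of Lemma 6.* The module $M$ lies in the span of finitely many basis vectors. So does its saturation, because $\mathbb Z[Q]$ is a domain. Inside this span, compute a primary decomposition $M=\bigcap M_i$, with primes $\mathfrak p_i$. The set $\mathbb Z[Q]^{++}$ is multiplicatively closed. Therefore $\operatorname{sat}_Q(M)$ is the intersection of those $M_i$ for which $\mathfrak p_i$ does not meet $\mathbb Z[Q]^{++}$. Theorem 2, with $n=1$, identifies these indices. ∎

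*Proof of Proposition 7.* (ii) ⇒ (iii) is immediate.

(iii) ⇒ (i). Suppose that (i) fails. Lemma 5(1) gives an ordered quotient $E$ of $\mathbb Z[Q]^m$ in which the $\delta(w_i)$ are non-negative and not all zero. Bi-order $E\rtimes Q$ lexicographically, comparing the $Q$-coordinates first. Since every $\bar w_i$ is trivial, the homomorphism $g\mapsto(\delta(g),\bar g)$ violates (iii).

(i) ⇒ (ii). Call a product of conjugates of the $w_i$ *full* if every $w_i$ occurs in it. Let $N$ be the kernel of $\Phi\to Q$. Relation (i) gives a full product $p_0$ with $\delta(p_0)=0$. By Theorem 3, $p_0\in N'$.

Let $H$ be the subgroup generated by $W$ and $\Phi'$. It is normal in $\Phi$ and has finite index in $N$. The transfer homomorphism $N\to H/H'$ kills $N'$. It sends $p_0\in H$ to the class of $p=\prod_s sp_0s^{-1}$, where $s$ runs over a transversal of $H$ in $N$. So $p$ is a full product that lies in $H'$.

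Next we show that every element of $H'$ is a product of at most $n^2$ commutators of the form $[w_i,h]$. For each $i$, the map $a\mapsto[w_i,a]$ is an endomorphism of the $\Phi/\Phi'$-module $\Phi'$. Hence

$$D=\{[w_1,a_1]\cdots[w_n,a_n]\mid a_1,\ldots,a_n\in\Phi'\}$$

is a normal subgroup of $\Phi$ contained in $H'$. In $H/D$, the subgroup $\Phi'/D$ is central and contains all commutators. So $H'/D$ is generated by the commuting elements $[w_i,w_j]$ with $i<j$, and $[w_i,w_j]^k\equiv[w_i,w_j^k]$ modulo $D$. This gives at most $n+\binom n2\le n^2$ factors.

Write $g\preceq h$ if $g^{-1}h\in\langle\!\langle W\rangle\!\rangle$. This preorder is invariant on both sides. Put $d=w_1\cdots w_n$. Since $hw_i^{-1}h^{-1}\preceq1$, we have $[w_i,h]\preceq w_i\preceq d$. Therefore

$$u\preceq d^{\,n^2}\quad\text{for all }u\in H'.$$

On the other hand, $p$ is full, so for each $i$ some conjugate $p_i\in H'$ of $p$ satisfies $w_i\preceq p_i$. It follows that

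$$d^{\,n^2+1}\preceq(p_1\cdots p_n)^{n^2+1}\preceq d^{\,n^2}.$$

Thus $w_i\preceq d\preceq1$ for all $i$, and $\langle\!\langle W\rangle\!\rangle$ is a group. ∎

*Proof of Proposition 8.* Let $G$ have relators $R$. Put $Q=Q_R$, and let $N$ be the kernel of $G\to Q$. The abelian group $G'$ has finite index in $N$. In a bi-ordered group, two elements commute whenever some non-zero powers of them commute. So $G$ can be bi-orderable only if $N$ is abelian.

We can test this. Compute elements $h_1,\ldots,h_k$ that generate $N$ modulo $G'$. The centralizer of $h_i$ in $G'$ is a submodule of $G'$. Hence $N$ is abelian if and only if the $h_i$ commute with each other and with all commutators $[x_j,x_l]$.

Suppose that $N$ is abelian, and let $M$ be the submodule generated by $\delta(R)$. By Theorem 3, $\delta$ induces an isomorphism of modules $N\cong(\ker\partial)/M$. Moreover $\operatorname{sat}_Q(M)\subset\ker\partial$, since $\mathbb Z[Q]$ is a domain.

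If $\operatorname{sat}_Q(M)\ne M$, then a non-empty product of conjugates of some non-trivial element of $N$ is trivial, so $G$ is not bi-orderable. Otherwise $N$ is an ordered module by Lemma 5(2), and $G$ has a lexicographic bi-order. Lemma 6 decides which case holds. ∎

## 5. From monoids to halfspaces

Here we prove Proposition 11. Related statements are known for nilpotent groups [20, 2] and for solvable Lie groups [16]. Our proof rests on a way of interleaving two relations of coprime lengths.

**Lemma 15.** *Let $y_1\cdots y_r=1$ and $z_1\cdots z_s=1$ in a metabelian group, where $\gcd(r,s)=1$. Extend both sequences periodically. Then*

$$y_1z_1\,y_2z_2\cdots y_{rs}z_{rs}=1.$$

*Proof.* Regard the $y_i$ and $z_j$ as a basis of a free group $F$. Put $y=y_1\cdots y_r$ and $z=z_1\cdots z_s$, and let $u$ be the interleaved word. Let $R$ be the normal closure of $\{y,z\}$, and take Fox derivatives over the free abelian group $Q=F/N$, where $N=RF'$. Note that $u\in N$.

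Let $Y_l$ and $Z_l$ be the images in $Q$ of $y_1\cdots y_l$ and $z_1\cdots z_l$. These sequences have periods $r$ and $s$. By the Chinese remainder theorem,

$$\delta(u)=\sum_{l=1}^{rs}\big(Y_{l-1}Z_{l-1}\,\delta(y_l)+Y_lZ_{l-1}\,\delta(z_l)\big)=\Big(\sum_{j=1}^sZ_j\Big)\delta(y)+\Big(\sum_{i=1}^rY_i\Big)\delta(z).$$

The right-hand side lies in $\delta(R)$. By Theorem 3, $u\in RN'\subset RF''$. ∎

*Proof of Proposition 11.* Let $H$ be the group generated by $W=\{w_1,\ldots,w_n\}$, and put $d=w_1\cdots w_n$. Then $H=\langle W\cup\{d^{-1}\}\rangle$, so $d^{-1}\notin\langle W\rangle$. Let $P$ be maximal among the submonoids of $G$ that contain $W$ and omit $d^{-1}$. It suffices to show that $P\cup P^{-1}=G$.

A *relation of length $r$ for $g$* is an equation

$$gp_1\,gp_2\cdots gp_r=1,$$

where $r\ge1$, all $p_i$ lie in $P$, and some $p_i$ is not invertible in $P$. If $g\notin P$, then by maximality $d^{-1}$ is a product of elements of $P$ and of $r\ge1$ copies of $g$. Multiplying by $d$ and rotating the product gives a relation of length $r$ for $g$.

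*Step 1: $A\subset P\cup P^{-1}$.* Otherwise some $a\in A$ has relations

$$ap_1\cdots ap_r=1,\qquad a^{-1}p'_1\cdots a^{-1}p'_s=1.$$

The elements $c=p_1\cdots p_r$ and $c'=p'_1\cdots p'_s$ lie in $A\cap P$. View $A$ as a module over the commutative ring $\mathbb Z[G/A]$, and put

$$f=\sum_{i=0}^{r-1}\overline{p_1\cdots p_i},\qquad f'=\sum_{j=0}^{s-1}\overline{p'_1\cdots p'_j}.$$

The two relations read $c=-fa$ and $c'=f'a$. In additive notation, the product

$$(p_1c'p_2c'\cdots c'p_r)\,(p'_1cp'_2c\cdots cp'_s)$$

equals $\big((f-1)c'+c\big)+\big((f'-1)c+c'\big)=fc'+f'c=0$. So a product of elements of $P$ with a non-invertible factor is trivial. This is impossible.

*Step 2: the general case.* Suppose that $g\notin P$ and $g^{-1}\notin P$. Express $d^{-1}$ using $P$ and $r$ copies of $g$, and also using $P$ and $s$ copies of $g^{-1}$. We first find relations of coprime lengths for $g$ and $g^{-1}$.

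Write $g=ha$ with $h\in H$ and $a\in A$. Suppose that $a\in P$. In the equation

$$g^{-1}ha\,(dd^{-1})^j=1,$$

write $h$ as a word in $W\cup\{d^{-1}\}$. Choose $j\ge1$ so that the total number $k$ of letters $d^{-1}$ is divisible by $r$. Replace each of these letters by its expression in $P$ and $g^{-1}$. The result is a relation for $g^{-1}$ of length $1+ks$, which is coprime to $r$. If instead $a^{-1}\in P$, argue symmetrically from $ga^{-1}h^{-1}=1$. By Step 1, one of the two cases applies.

After renaming the lengths, we have relations

$$gp_1\cdots gp_r=1,\qquad g^{-1}p'_1\cdots g^{-1}p'_s=1,\qquad\gcd(r,s)=1.$$

Apply Lemma 15 to $y_i=gp_i$ and $z_j=p'_jg^{-1}$. Since $y_lz_l=g\,p_lp'_l\,g^{-1}$, we obtain $p_1p'_1\cdots p_{rs}p'_{rs}=1$. Again a product in $P$ with a non-invertible factor is trivial, a contradiction. ∎

## 6. Computing the set $T$

Here we prove Proposition 12. Take Fox derivatives over $Q=\Phi/\Phi'$, and put $E=\mathbb Z[Q]^m$. Theorem 3 identifies $\Phi$ with $\{(v,q)\in E\rtimes Q\mid\partial v=q-1\}$.

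Let $L_W\le Q$ be the group generated by the image of $W$. Let $L_0$ be the set of elements of $Q$ that have a positive power in $L_W$. Then $L_0/L_W$ is finite and $Q/L_0$ is torsion-free. For $L_W\le L\le L_0$, regard $E$ as a free $\mathbb Z[L]$-module, and define

$$E_L=\operatorname{sat}_L\Big(\sum_{w\in W}\mathbb Z[L]\,\delta(w)\Big),\qquad\Phi_L=\{g\in\Phi\mid\bar g\in L\},\qquad K_L=\{g\in\Phi_L\mid\delta(g)\in E_L\}.$$

By Lemma 5(2) and Equation (2), $K_L$ is the boundary of a halfspace of $\Phi_L$. It contains $W$.

*Proof of Proposition 12.* Starting from $L_0$, let $L_{j+1}$ be the image of $K_{L_j}$ in $Q$. Explicitly,

$$L_{j+1}=\{q\in L_j\mid q-1\in\partial E_{L_j}\}.$$

We have $L_W\le L_{j+1}\le L_j$, so the sequence becomes constant at some group $L$. Put $K=K_L$. For each coset of $L_W$ in $L$, choose an element of $K$ whose image lies in that coset, and let $T$ be the set of these elements. Property (2) holds by construction.

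All of this is effective. Lemma 6 computes $E_{L_j}$. To find $L_{j+1}$, test one representative $q$ of each coset of $L_W$ in $L_j$ for the condition $q-1\in\partial E_{L_j}$. This is a membership test in a finitely generated submodule of the free $\mathbb Z[L_j]$-module $\mathbb Z[Q]$. The elements of $T$ can then be found by search.

*Property (1).* Since $Q/L_0$ is orderable, $\Phi_{L_0}$ is the boundary of a halfspace of $\Phi$. By refinement, so is $K_{L_0}$. For every $j$ we have

$$K_{L_{j+1}}\subset K_{L_j}\subset\Phi_{L_{j+1}}.$$

So the halfspace of $\Phi_{L_{j+1}}$ with boundary $K_{L_{j+1}}$ restricts to a halfspace of $K_{L_j}$ with the same boundary. Finitely many refinements give a halfspace of $\Phi$ with boundary $K$.

*Property (3).* We turn a positive relation into a word by means of an Euler circuit, as in [8]. Let $Z=W\cup W^{-1}\cup T^\varepsilon$. Each $t\in T^\varepsilon$ lies in $K$, so

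$$f_t\,\delta(t)\in\sum_{w\in W}\mathbb Z[L]\,\delta(w)\quad\text{for some }f_t\in\mathbb Z[L]^{++}.$$

After multiplying by a sum of coset representatives, we may assume that $f_t$ has a monomial in every coset of $L_W$ in $L$. The identity $\delta(w^{-1})=-\bar w^{-1}\delta(w)$ lets us remove negative coefficients. Summing over $t$, we obtain

$$\sum_{z\in Z}h_z\,\delta(z)=0,\qquad h_z\in\mathbb Z[L]^+,\tag{3}$$

where each $h_t$ with $t\in T^\varepsilon$ has a monomial in every coset.

Form a finite directed multigraph with vertices in $L$. For each monomial $q$ of $h_z$, counted with multiplicity, draw an edge from $q$ to $q\bar z$ with label $z$. Applying $\partial$ to Equation (3) shows that every vertex has equal in-degree and out-degree.

Adding a pair of opposite edges labelled $w$ and $w^{-1}$, with $w\in W$, preserves Equation (3). Finitely many such pairs connect all vertices that lie in the same coset of $L_W$. The edges labelled by $T^\varepsilon$ then connect the cosets, because $T^\varepsilon$ generates $L/L_W$.

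The graph now has an Euler circuit, starting at some vertex $q_0$. Let $u$ be the product of its labels. Then $\bar u=1$, and $q_0\,\delta(u)$ is the left-hand side of Equation (3). Hence $u=1$. Every $t\in T^\varepsilon$ occurs in this product, so $\langle Z\rangle$ is a group. ∎

## 7. Simulating a counter machine

Here we prove Theorem 14. We use Conway's encoding of counter machines [5]. The use of a non-invertible operator to keep a counter non-negative goes back to Kharlampovich [12].

### 7.1 The module

Fix a deterministic two-counter machine that has an undecidable halting problem and empties its counters before halting [18]. Give each state $s$ its own prime $p_s\ge5$, and encode the configuration $(s,i,j)$ as $2^i3^jp_s$. Let $n_*$ be the code of the halting configuration, and put $D=6\prod_sp_s$.

Let $J$ be the set of residues $0\le r<D$ that are divisible by exactly one $p_s$, where $s$ is not the halting state. On codes congruent to $r\in J$, one step of the machine is multiplication by a fixed positive rational whose denominator divides both $D$ and $r$. So the steps have the form

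$$Dk+r\longrightarrow\alpha_rk+\beta_r\qquad(r\in J,\ k\in\mathbb N),\tag{4}$$

with positive integers $\alpha_r$ and $\beta_r$. Regard (4) as the edges of a graph on $\mathbb N$. Every vertex has at most one outgoing edge, and $n_*$ has none. Hence a code $n$ lies in the same undirected component as $n_*$ if and only if the machine halts from $n$.

Let $Q$ be free abelian on $X$ and $Y$. For $\alpha\ge1$, let

$$\Lambda_\alpha=\mathbb Z[X^{\pm1},(1+2X^\alpha)^{-1}],$$

with $Y$ acting as multiplication by $1+2X^\alpha$. Let $\Lambda_*=\mathbb Z[X^{\pm1}]$, with $Y$ acting trivially. These are cyclic $\mathbb Z[Q]$-modules. Put

$$E=\Lambda_*e_*\oplus\bigoplus_{r\in J}\big(\Lambda_De_r\oplus\Lambda_{\alpha_r}e'_r\big).$$

Let $\sigma\colon E\to\mathbb F_2[X^{\pm1}]$ reduce all coordinates modulo $2$ and add them. This is a homomorphism of modules, where $Y$ acts trivially on the target.

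To the edge (4) we attach the vector

$$v_{r,k}=X^{Dk+r}e_r+X^{\alpha_rk+\beta_r}e'_r.$$

These vectors satisfy

$$(Y-1)^k\,v_{r,0}=2^k\,v_{r,k}.\tag{5}$$

Let $L\le Q$ be the group generated by $Y$. Put $M=\sum_r\mathbb Z[L]\,v_{r,0}$ and $B=\operatorname{sat}_L(M)\subset E$. For a code $n$, put $u_n=(X^n+X^{n_*})e_*$.

**Lemma 16.** *If the machine does not halt from $n$, then $\sigma(u_n)\notin\sigma(B)$.*

*Proof.* Let $v\in B$, say $f(Y)v=\sum_rg_r(Y)v_{r,0}$ with $f\in\mathbb Z[L]^{++}$. Since $f(1)>0$, the $e_*$-coordinate of $v$ vanishes, and the rational functions

$$\phi_r(z)=\frac{g_r(1+2z)}{f(1+2z)}$$

have no pole at $0$. We have

$$v=\sum_r\big(\phi_r(X^D)X^re_r+\phi_r(X^{\alpha_r})X^{\beta_r}e'_r\big).$$

In particular $\phi_r(X^D)\in\Lambda_D$. So for large $j$, the function $\psi_r(z)=(1+2z)^j\phi_r(z)$ satisfies $\psi_r(X^D)\in\mathbb Z[X^{\pm1}]$. This forces $\psi_r\in\mathbb Z[z^{\pm1}]$. Since $\psi_r$ has no pole at $0$, in fact $\psi_r\in\mathbb Z[z]$.

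Thus $Y^jv$ is an integer combination of the $v_{r,k}$ with $k\ge0$. It follows that $\sigma(v)=\sigma(Y^jv)$ is a sum of binomials $X^i+X^{i'}$, where each $i\to i'$ is an edge. Such a sum has an even number of monomials in each component of the graph. But $\sigma(u_n)$ has exactly one monomial in the component of $n$. ∎

### 7.2 The group

Let $A=\ker\sigma$. It contains $2E$, and it is a finitely generated module because $\mathbb Z[Q]$ is Noetherian. Define

$$G=(A\rtimes Q)\times(\mathbb Z\wr\mathbb Z).$$

We write $\mathbb Z\wr\mathbb Z=\mathbb Z[t^{\pm1}]\rtimes t^{\mathbb Z}$, and we let $b$ be the group element corresponding to $1\in\mathbb Z[t^{\pm1}]$. For $v\in A$, we write $\iota(v)$ for the corresponding element of $G$.

The group $G$ is finitely generated and metabelian. Order the field $\mathbb Q(X)$ by leading coefficients. Then $X$ and $Y$ act on each coordinate of $E$ by positive multipliers, so the lexicographic order makes $A$ an ordered module. The same applies to $\mathbb Z[t^{\pm1}]$. Hence $G$ has a computable bi-order.

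For a code $n$, put $\tau=\iota(2u_n)\,t^2$, and define

$$Z_n=\{\tau,Y\}\cup\{\iota(2v_{r,0})\mid r\in J\},$$

$$W_n=\{hb,\ h^{-1}b\mid h\in Z_n\}\cup\{tb^{-1}t^{-1},\ t^{-1}b^{-1}t\}.$$

These elements are computable from $n$, and words representing them can be found by search.

*Proof of Theorem 14.* We show that $W_n$ extends to a left-order of $G$ if and only if the machine does not halt from $n$.

*Suppose that the machine halts from $n$.* Let $v$ be the sum of the vectors $v_{r,k}$ along the path from $n$ to $n_*$. Then $\sigma(u_n+v)=0$, so $g=\iota(u_n+v)\,t$ is an element of $G$. By Equation (5), $lv\in M$ for some integer $l\ge1$. Therefore

$$g^{2l}=\tau^l\mu,\qquad\text{where }\mu=\iota(2lv)\in\iota(2M).$$

Assume that some left-order makes $W_n$ positive. Choose $\varepsilon=\pm1$ with $g^\varepsilon>1$. For every $j\ge0$,

$$b^{-j}g^\varepsilon=g^\varepsilon\,(t^{-\varepsilon}b^{-1}t^{\varepsilon})^j>1,$$

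so $b^j<g^\varepsilon$. Since $\tau^{-\varepsilon}b\in W_n$, we get $\tau^\varepsilon<b<g^\varepsilon$.

The element $\mu^{-\varepsilon}$ is a product of some number $j$ of factors $Y^{\pm1}$ and $\iota(2v_{r,0})^{\pm1}$. These factors commute with $b$, so $\mu^{-\varepsilon}b^j\in\langle W_n\rangle$. Hence $\mu^\varepsilon\le b^j<g^\varepsilon$.

The elements $g,\tau,\mu$ lie in the abelian subgroup $A\times t^{\mathbb Z}$, where inequalities can be multiplied. We conclude that

$$g^{2l\varepsilon}=\tau^{l\varepsilon}\mu^\varepsilon<g^{(l+1)\varepsilon}\le g^{2l\varepsilon},$$

a contradiction.

*Suppose that the machine does not halt from $n$.* We build a left-order by successive refinement. The exponent of $X$ is a homomorphism $G\to\mathbb Z$. It defines a halfspace with boundary

$$G_1=(A\rtimes L)\times(\mathbb Z\wr\mathbb Z).$$

Write the elements of $G_1$ as $g=(v,Y^j;\lambda,t^i)$, with $v\in A$ and $\lambda\in\mathbb Z[t^{\pm1}]$. By Lemma 5(2), $E/B$ can be made into an ordered $\mathbb Z[L]$-module. Let $g$ act on it by $Y^j$, and put

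$$c(g)=v-iu_n+B.$$

Since $Yu_n=u_n$, the map $c$ satisfies Equation (2). It therefore defines a halfspace of $G_1$ with boundary $K=\{g\mid c(g)=0\}$. The group $K$ contains $Z_n$ and all conjugates of $b$, so it contains $W_n$.

If $g\in K$, then $i\,\sigma(u_n)\in\sigma(B)$, because $\sigma(v)=0$. By Lemma 16, $i$ is even. Consequently $g\mapsto\lambda(-1)$ is a homomorphism $K\to\mathbb Z$. It takes the value $1$ on every element of $W_n$. Refine by the halfspace that it defines, and then by any left-order of its kernel. The result is a left-order of $G$ in which $W_n$ is positive. ∎

## 8. Conclusion and future work

We have determined the decidability of both order extension problems for finitely generated metabelian groups. Bi-orders are governed by positive relations in finitely generated modules, and these can be decided. Left-orders also depend on saturations over smaller polynomial rings, which are computable in the free case and can encode a halting problem in general.

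It would be interesting to characterize the metabelian groups with a decidable Left-Order Extension Problem, and in particular to know whether the group in Theorem 14 can be taken finitely presented. We have also given no complexity bounds. These would require quantitative versions of Theorems 2 and 4.
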